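\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{\PR}}
\newcommand{\oP}{o_{\PR}}
\newcommand{\OP}{O_{\PR}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bld}[1]{\boldsymbol{#1}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
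\newcommand{\CM}{\mathrm{CM}}
\newcommand{\UM}{\mathrm{UM}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Counting hubs in critical heavy-tailed networks]{Counting hubs in critical heavy-tailed networks:\\ A short proof of the metric scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhamidi, Dhara, van der Hofstad and Sen proved that the largest critical percolation clusters of a random graph with given heavy-tailed degrees converge in the Gromov-weak topology. We give a short proof of their theorem, with the same assumptions and the same limit, for both the configuration model and the uniform simple graph. A first-moment estimate shows that the length of a path can be read off from the number of hubs on it. These hub counts are governed by the component sizes of the graph with the hubs deleted, whose limit is already known. The proof uses no random trees, no change of measure and no analysis of the barely subcritical regime.
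\end{abstract}

\maketitle

\section{Introduction}

Percolation on a sparse random network has a phase transition, and in a narrow window around the critical point the largest clusters have non-degenerate scaling limits. Aldous \cite{A97} found the limit of their sizes for the Erd\H{o}s--R\'enyi graph, and Addario-Berry, Broutin and Goldschmidt \cite{ABG12} found their limit as metric spaces. A different picture appears when the degrees have a power-law tail with exponent $\tau\in(3,4)$. The largest clusters then have size of order $n^{(\tau-2)/(\tau-1)}$, distances in them are of order $n^{(\tau-3)/(\tau-1)}$, and the vertices of highest degree remain visible in the limit.

In this regime the limits of the component sizes were obtained for rank-one random graphs in \cite{AL98,BHL12}, and for the configuration model in \cite{DHLS20}. Bhamidi, van der Hofstad and Sen \cite{BHS18} constructed the metric limit of rank-one graphs. The main theorem of Bhamidi, Dhara, van der Hofstad and Sen \cite{BDHS20} says that critical percolation on the configuration model has the same metric limit. Their proof takes the limit of the sizes as an input, and needs a great deal of further machinery to reach the metric. The purpose of this paper is to show that the step from sizes to metric is elementary. There are two parts.

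\medskip\noindent
$\rhd$ \textbf{From sizes to distances:} Theorem~\ref{thm:univ} deduces metric convergence from the convergence of the component masses of the graph with its first $K$ vertices deleted, for every large $K$. Its other hypotheses say that these $K$ vertices are attached at random, and bound the probability of a single path.

\medskip\noindent
$\rhd$ \textbf{Graphs with given degrees:} We check these hypotheses for percolation on the configuration model and for rank-one graphs. This proves \cite[Theorem~2.1]{BDHS20}, including the identification of the limit. A short sieve argument then gives the result for uniform simple graphs, \cite[Theorem~2.2]{BDHS20}.

\subsection{Organization of the paper}
Section~\ref{sec:results} states the theorems and outlines the argument, and Section~\ref{sec:discussion} compares it with earlier work. Section~\ref{sec:prelim} collects the definitions and the limit theorems that we quote. The general theorem is proved in Section~\ref{sec:univ} and applied to graphs with given degrees in Section~\ref{sec:CM}.

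\section{Critical percolation on graphs with given degrees}\label{sec:results}

\subsection{Scaling limit of the largest clusters}
Let $\bld d=(d_1\ge\dots\ge d_n)$ be a degree sequence, depending on $n$, with even sum $\ell_n$. Give each $v\in[n]=\{1,\dots,n\}$ a set of $d_v$ half-edges. The configuration model $\CM_n(\bld d)$ is the multigraph defined by a uniform perfect matching of the half-edges. Conditioned on having no loops or multiple edges, it is a uniform simple graph with degrees $\bld d$, denoted by $\UM_n(\bld d)$. Declare each edge \emph{open} with probability $p$, independently, and \emph{closed} otherwise. The graphs of open edges are denoted by $\CM_n(\bld d,p)$ and $\UM_n(\bld d,p)$.

Fix $\tau\in(3,4)$ and put
\[
\alpha=\frac1{\tau-1}\in\Big(\frac13,\frac12\Big),\qquad \rho=1-\alpha,\qquad \eta=1-2\alpha .
\]
We will often use that $\eta<\alpha<1/2<\rho<2\alpha$. Write $\ell^r_\downarrow$ for the non-negative, non-increasing sequences in $\ell^r$. The following is \cite[Assumption~1]{BDHS20}.

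\begin{assumption}[Degrees]\label{ass:deg}
As $n\to\infty$:
\begin{enumerate}[(i)]
\item $n^{-\alpha}d_i\to\theta_i$ for each $i$, where $\bld\theta\in\ell^3_\downarrow\setminus\ell^2_\downarrow$.
\item The degree of a uniform vertex converges in distribution to a positive integer-valued random variable $D$, and
\[
\frac{\ell_n}{n}\to\mu:=\E[D],\qquad \frac1n\sum_v d_v^2\to\E[D^2]<\infty,\qquad
\lim_{K\to\infty}\limsup_{n\to\infty}n^{-3\alpha}\sum_{v>K}d_v^3=0 .
\]
\end{enumerate}
\end{assumption}

We take the graph to be supercritical and the percolation parameter to lie in the critical window. That is, for some $\lambda\in\R$,
\begin{equation}\label{eq:window}
\nu_n:=\frac1{\ell_n}\sum_v d_v(d_v-1)\to\nu>1,\qquad p_n=\frac1{\nu_n}+\lambda n^{-\eta}+o(n^{-\eta}).
\end{equation}
Let $\sC_{(i)}$ be the $i$-th largest component of the percolated graph, with the graph distance and the uniform probability measure. For a measured metric space $X$, we write $aX$ for the same space with its distances multiplied by $a$. The space $\sS_*$ of measured metric spaces with the Gromov-weak topology, and the limit spaces $M_i^{\bld c}(\kappa)$ of \cite{BHS18}, are recalled in Section~\ref{sec:prelim}.

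\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:deg} and \eqref{eq:window} hold, and put $\bld c=\bld\theta/\mu$ and $\kappa=\nu^2\lambda/\mu$. Then the components of $\CM_n(\bld d,p_n)$ satisfy
\begin{equation}\label{eq:main}
\big(n^{-\eta}\sC_{(i)}\big)_{i\ge1}\dto\Big(\frac\nu\mu\,M_i^{\bld c}(\kappa)\Big)_{i\ge1}
\end{equation}
in the product topology on $\sS_*^\N$.
\end{theorem}

\begin{theorem}\label{thm:simple}
Under the same hypotheses, \eqref{eq:main} holds for the components of $\UM_n(\bld d,p_n)$.
\end{theorem}

\subsection{Overview of the proof}
Fix a large $K$. Call the vertices $1,\dots,K$ \emph{hubs}, and call the components left after deleting them \emph{pieces}.

\subsubsection*{Hub counts converge}
Deleting the hubs leaves, in effect, another critical percolated configuration model, so the rescaled sizes of the pieces converge in $\ell^2$. Each hub attaches to the pieces at random, in proportion to their sizes. Because the sizes are square-summable, only finitely many pieces touch two hubs, and a hub collects a finite total mass. Hence the bipartite graph of hubs and pieces converges. So does the least number of hubs on a path between two sampled vertices.

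\subsubsection*{Hub counts measure distance}
In a first-moment count of paths, the interior vertices are weighted like an i.i.d.\ sequence. In such a sequence of rescaled length $t$, the number of hubs is approximately Poisson with mean $t\sum_{i\le K}c_i^2$. Since $\bld c\notin\ell^2$, this number concentrates as $K\to\infty$. Thus, for most pairs of vertices, \emph{every} path between them has length nearly proportional to its hub count. Cycles therefore need no separate treatment. The same estimate shows that most vertices of a large cluster are close to a hub, which gives tightness.

\section{Discussion}\label{sec:discussion}

\subsubsection*{Comparison with earlier proofs}
The proof in \cite{BDHS20} first establishes a limit theorem for tilted $\mathbf p$-trees whose vertices are replaced by small metric spaces. It then finds the asymptotics of several susceptibility functions in the barely subcritical regime, couples a dynamic configuration model to the multiplicative coalescent, and compares the surplus edges of the two. We do not use, and do not reprove, any of these intermediate results.

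Blanc-Renaudie \cite{BR21a,BR21b} developed another route. He proves that trees with given degrees converge, by stick-breaking, and passes to connected graphs with given degrees and surplus by controlling a singular bias. To apply this to Theorem~\ref{thm:main}, one must also supply the joint limit of the size, the surplus and the degrees of each large component. Height processes were used for rank-one graphs in \cite{BDW}, and for i.i.d.\ degrees in \cite{CG23}.

Each of these approaches contains a scaling limit theorem for random trees and a mechanism for adding cycles. Ours needs neither. The only scaling limit used to prove that the left side of \eqref{eq:main} converges is Theorem~\ref{thm:sizes}, which concerns sizes alone and is also an input to \cite{BDHS20}. The rank-one results of \cite{AL98,BHS18} serve only to recognize the limit as the one constructed in \cite{BHS18}.

\subsubsection*{Sources of the ideas}
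Recovering distances by counting large branch points is a known device for continuum trees. It goes back to Le Gall and Le Jan \cite{LL98}. The closest precedent is due to Wang \cite{W22}, who used one such procedure for both stable trees and inhomogeneous continuum random trees in order to compare their laws. Here it is applied to the finite graph and combined with the deletion of the hubs.

Deleting the largest vertices was used to obtain tail bounds in \cite{BHL12,DHLS20,BDHS20}. Lemma~\ref{lem:fixedK} is in the spirit of Aldous's proof that the multiplicative coalescent is Feller on $\ell^2_\downarrow$ \cite{A97}. Path counting, and the splitting of a vertex into leaves, follow Janson \cite{J10,J09a}. The comparison of open and closed edges in Lemma~\ref{lem:free} is a classical idea in percolation theory \cite{AKN87}, and the sieve over loops and double edges goes back to Bollob\'as \cite{B80}.

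\subsubsection*{Scope of the method}
The argument depends on $\sum_i\theta_i^2=\infty$, so it does not apply to the Erd\H{o}s--R\'enyi class. Like \cite{BDHS20}, it gives Gromov-weak convergence. Gromov--Hausdorff--Prokhorov convergence requires further assumptions on the degrees; see \cite{BDHS22}.

\section{Convergence of metric spaces and limit objects}\label{sec:prelim}

\subsection{Gromov-weak topology}\label{sec:GW}
Let $\sS_*$ be the set of complete separable metric spaces $(X,r,\fm)$ with a Borel probability measure, up to measure-preserving isometry of the supports. A \emph{polynomial} is a function
\[
\Phi(X,r,\fm)=\int\phi\big((r(x_a,x_b))_{a,b\le k}\big)\,\fm^{\otimes k}(\mathrm d\bld x)
\]
with $\phi$ bounded and continuous. The polynomials generate the Gromov-weak topology, which is Polish, and they separate points \cite[Theorem~1 and Proposition~2.6]{GPW09}. Those with $\phi$ bounded and Lipschitz also separate points, and are closed under multiplication. Hence the law of a random sequence $(X_l)_{l\ge1}$ in $\sS_*^\N$ is determined by the expectations $\E[\prod_{l\le L}\Phi_l(X_l)]$ for such polynomials. Finite lists of spaces are padded with one-point spaces.

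\begin{theorem}[{\cite[Theorem~3 and Remark~3.2]{GPW09}}]\label{thm:tight}
Let $(X_n,r_n,\fm_n)$ be random elements of $\sS_*$, and let $U_n,U_n'$ be conditionally independent points with law $\fm_n$. The sequence of spaces is tight if $(r_n(U_n,U_n'))_{n\ge1}$ is tight and, for every $\delta>0$,
\[
\lim_{b\downarrow0}\limsup_{n\to\infty}\PR\big(\fm_n\{x:r_n(U_n,x)<\delta\}\le b\big)=0 .
\]
\end{theorem}

\subsection{Scaling limit for the component sizes}
For $\bld c\in\ell^3_\downarrow\setminus\ell^2_\downarrow$ and $\kappa\in\R$, take independent exponential variables $\zeta_j$ with rates $c_j$, and consider the process
\[
t\mapsto\kappa t+\sum_{j\ge1}c_j\big(\ind{\zeta_j\le t}-c_jt\big).
\]
Let $\bld\xi(\bld c,\kappa)$ be the ranked sequence of the lengths of its excursions above its running infimum. Almost surely, this sequence lies in $\ell^2_\downarrow$ \cite{AL98} and has no ties \cite[Fact~1]{DHLS20}. All its entries are positive, because the jump times are unbounded and each belongs to an excursion of finite length. Rescaling time gives
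\begin{equation}\label{eq:scaling}
\bld\xi(a\bld c,a^2\kappa)\overset d=a^{-1}\bld\xi(\bld c,\kappa),\qquad a>0 .
\end{equation}

\begin{theorem}[{\cite[Theorem~4]{DHLS20}}]\label{thm:sizes}
Under Assumption~\ref{ass:deg} and \eqref{eq:window}, the components of $\CM_n(\bld d,p_n)$ satisfy $(n^{-\rho}|\sC_{(i)}|)_{i\ge1}\dto\bld\xi(\bld\theta/\mu,\nu^2\lambda/\mu)$ in $\ell^2_\downarrow$.
\end{theorem}

By \eqref{eq:scaling}, the limit can also be written as $\nu^{-1}\bld\xi(\bld\theta/(\mu\nu),\lambda/\mu)$, which is how the theorem is quoted in \cite[Section~4.6.2]{BDHS20}.\footnote{The window parameter of \cite{DHLS20} is $\nu\lambda$. The factor printed as $\nu^{1/2}$ in the arXiv version of its Theorem~4 should be read as $\nu^{-1/2}$, as in \cite[Appendix~A]{BDHS20}. These constants matter below only for identifying the limit.}

\subsection{Rank-one graphs and their continuum limits}
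For weights $\bld x=(x_1\ge\dots\ge x_n>0)$, let $\cG(\bld x,t)$ be the graph in which distinct vertices $u,v$ are joined independently with probability $1-\e^{-tx_ux_v}$. Rank its components by total weight, and give each the graph distance and the normalized weight measure. Put $\sigma_r(\bld x)=\sum_vx_v^r$, and suppose that $\bld x$ depends on $n$ in such a way that
\begin{equation}\label{eq:AL}
\sigma_2(\bld x)\to0,\qquad \frac{x_j}{\sigma_2(\bld x)}\to c_j\quad(j\ge1),\qquad \frac{\sigma_3(\bld x)}{\sigma_2(\bld x)^3}\to\sum_jc_j^3 .
\end{equation}
For any $\bld c\in\ell^3_\downarrow\setminus\ell^2_\downarrow$, the weights $x_v=c_v/\sum_{j\le n}c_j^2$ are an example.

\begin{theorem}\label{thm:rankone}
Let \eqref{eq:AL} hold with $\bld c\in\ell^3_\downarrow\setminus\ell^2_\downarrow$, and let $t_n=\kappa+1/\sigma_2(\bld x)$.
\begin{enumerate}[\upshape(a)]
\item \textup{(\cite[Proposition~7]{AL98})} The ranked component weights of $\cG(\bld x,t_n)$ converge in distribution to $\bld\xi(\bld c,\kappa)$ in $\ell^2_\downarrow$.
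\item \textup{(\cite[Theorem~1.8]{BHS18})} The ranked components, with distances multiplied by $\sigma_2(\bld x)$, converge in distribution in $\sS_*^\N$ to a sequence $(M_i^{\bld c}(\kappa))_{i\ge1}$.
\end{enumerate}
\end{theorem}

Part (b) may be taken as the definition of the limit in \eqref{eq:main}. We recall its explicit form only to compare constants. Let $\xi_i$ be the length of the $i$-th longest excursion, and let $\bld c^{(i)}$ list the $c_j$ for which $\zeta_j$ belongs to that excursion. Then $M_i^{\bld c}(\kappa)$ is
\[
\frac{\xi_i}{\|\bld c^{(i)}\|_2}\;\cG_\infty\Big(\frac{\bld c^{(i)}}{\|\bld c^{(i)}\|_2},\ \xi_i\|\bld c^{(i)}\|_2\Big),
\]
where $\cG_\infty$ is the tilted inhomogeneous continuum random tree with identifications constructed in \cite{BHS18}. By \eqref{eq:scaling}, the lengths $\xi_i^*$ of \cite[Section~4.6.3]{BDHS20} are $(\nu-1)\xi_i$. So the limit in \eqref{eq:main} is the one described there.

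\section{Universality theorem}\label{sec:univ}

Let $G_n$ be a random multigraph on $[n]$. Fix deterministic masses $m_v=m_v^{(n)}>0$, a scale $\eps_n>0$, and a positive sequence $\bld c$, such that
\begin{equation}\label{eq:setting}
\sum_vm_v^2\to0,\qquad\eps_n\to0,\qquad s_K:=\sum_{i\le K}c_i^2\to\infty\ \text{ as }K\to\infty .
\end{equation}
Let $\sC_{(1)},\sC_{(2)},\dots$ be the components in decreasing order of mass, with ties broken by smallest vertex. Each carries the graph distance $\dist$ and the normalized mass measure. A \emph{path} is a sequence of distinct vertices in which consecutive ones are adjacent. We abbreviate ``with probability tending to one'' to whp.

Given $K\ge0$, the \emph{hubs} are the vertices in $[K]$. The \emph{pieces} $\cP_1,\cP_2,\dots$ are the components of $G_n-[K]$, ordered in the same way. Let $\bld y^n=(y_j^n)_{j\ge1}$ be the sequence of their masses, padded with zeros.

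\begin{assumption}\label{ass:univ}\leavevmode
\begin{enumerate}[(i)]
\item (\emph{Masses}) For $K=0$ and for each large $K$, $\bld y^n\dto\bld Y^K$ in $\ell^2_\downarrow$. The entries of $\bld Y^0$ are almost surely positive and distinct.
\item (\emph{Attachment}) For each large $K$, one can define, jointly with $G_n$, a random probability vector $\bld\pi^n$, random integers $N_1,\dots,N_K$, and random indices $(X_{i,a})_{i\le K,\,a\le N_i}$ with the following properties. Given $(\bld y^n,\bld\pi^n,N_1,\dots,N_K)$, the indices are independent with law $\bld\pi^n$. For each $i\le K$,
\[
N_i\pto\infty,\qquad\|N_i\bld\pi^n-c_i\bld y^n\|_2\pto0 .
\]
Whp no two hubs are adjacent, and the pieces adjacent to each hub $i$ are exactly the $\cP_{X_{i,a}}$, $a\le N_i$.
\item (\emph{Paths}) There are a constant $A$, events $\Omega_n$ with $\PR(\Omega_n)\to1$, and deterministic probability vectors $\bld q=\bld q^{(n)}$ on $[n]$ with $q_i/\eps_n\to c_i^2$ for each $i$, such that
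\[
\sum_{u,v}m_um_v\,\PR\big(\Omega_n,\ (u,v_1,\dots,v_k,v)\text{ is a path in }G_n\big)\le A\eps_n\e^{A\eps_nk}q_{v_1}\cdots q_{v_k}
\]
for all large $n$, all $k\ge0$ and all distinct $v_1,\dots,v_k$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Universality theorem]\label{thm:univ}
Under \eqref{eq:setting} and Assumption~\ref{ass:univ}, $(\eps_n\sC_{(l)})_{l\ge1}$ converges in distribution in $\sS_*^\N$. The law of the limit depends only on $\bld c$ and on the laws of $\bld Y^K$ for large $K$.
\end{theorem}

Given $G_n$, sample independent vertices $U_{l,a}$, $l,a\ge1$, where $U_{l,a}$ is chosen from $\sC_{(l)}$ in proportion to mass. For $u,v$ in the same component, let $h_K(u,v)$ be the least number of hubs in the interior of a path from $u$ to $v$, with $h_K(u,u)=0$. We show that $h_K$ has a limit for fixed $K$, and then that $h_K/s_K$ is close to $\eps_n\dist$.

\subsection{Convergence of hub counts}

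\begin{lemma}\label{lem:fixedK}
For each large $K$, the finite-dimensional distributions of $(h_K(U_{l,a},U_{l,b}))_{l,a,b\ge1}$ converge. The limit depends only on $\bld c$ and the law of $\bld Y^K$.
\end{lemma}

\begin{proof}
Let $I^n_{ij}$ be the indicator that $j\in\{X_{i,a}:a\le N_i\}$. Let $B^n$ be the bipartite graph in which hub $i\le K$ is joined to piece $j\ge1$ when $I^n_{ij}=1$. In $B^n$, piece $j$ has mass $y^n_j$ and the hubs have mass zero. Define $B$ in the same way from the masses $\bld Y=\bld Y^K$ and from indicators $I_{ij}$ which, given $\bld Y$, are independent with means $1-\e^{-c_iY_j}$.

\smallskip\noindent\emph{Step 1: the edges of $B^n$.} We claim that
\begin{equation}\label{eq:tuple}
\Big(\bld y^n,\ (I^n_{ij})_{i,j},\ (y^n_jI^n_{ij})_{i,j},\ (I^n_{ij}I^n_{i'j})_{i<i',\,j}\Big)
\end{equation}
converges in distribution to the corresponding quadruple for $B$, in $\ell^2\times\{0,1\}^{[K]\times\N}\times\ell^1\times\ell^1$. The first two entries converge jointly, by Assumption~\ref{ass:univ}(i),(ii) and the Poisson limit of the multinomial distribution. It remains to bound the tails of the last two entries. Given $(\bld y^n,\bld\pi^n,N_1,\dots,N_K)$, the sums $\sum_{j>J}y_j^nI^n_{ij}$ and $\sum_{j>J}I^n_{ij}I^n_{i'j}$ have expectations at most
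\[
\sum_{j>J}y^n_j\,N_i\pi^n_j\dto c_i\sum_{j>J}Y_j^2
\qquad\text{and}\qquad
\sum_{j>J}N_i\pi^n_j\,N_{i'}\pi^n_j\dto c_ic_{i'}\sum_{j>J}Y_j^2 ,
\]
respectively. These limits also bound the corresponding conditional expectations for $B$, and they vanish as $J\to\infty$. The claim follows. By Skorokhod's theorem we may assume, in Step~2, that \eqref{eq:tuple} converges almost surely.

\smallskip\noindent\emph{Step 2: the components of $B^n$.} The fourth entry of \eqref{eq:tuple} is an integer sequence converging in $\ell^1$, so it eventually equals its limit. Thus, for large $n$, the pieces with at least two neighbors are the same in $B^n$ and $B$, and have the same neighbors. In addition, each fixed piece eventually has the same neighbors in both graphs. Hence the hubs are eventually divided into components in the same way, and the distance between any two fixed pieces is eventually the same.

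Each component $Q$ of $B$ therefore has a counterpart $Q^n$ in $B^n$ for large $n$: it has the same hubs as $Q$ or, if $Q$ is an isolated piece, it is that piece. Moreover,
\begin{equation}\label{eq:l1}
\big(y^n_j\ind{j\in Q^n}\big)_{j\ge1}\to\big(Y_j\ind{j\in Q}\big)_{j\ge1}\quad\text{in }\ell^1 .
\end{equation}
Indeed, if $Q$ contains hubs, the $j$-th term on the left is the maximum of $y_j^nI^n_{ij}$ over those hubs $i$. A component of $B^n$ with no hub and no piece $j\le J$ has mass at most $y^n_J$, and $y_J^n\to Y_J$, which is small for large $J$. So the ranked component masses of $B^n$ converge to those of $B$.

Whp, the components of $B^n$ of positive mass are those of $G_n$ with the pieces contracted, and the only mass left out is $\sum_{i\le K}m_i=o(1)$. By Assumption~\ref{ass:univ}(i), the ranked component masses of $B$ thus have the law of $\bld Y^0$. In particular they are positive and distinct. So the counterpart of the $l$-th heaviest component of $B$ is eventually the $l$-th heaviest component of $B^n$. By \eqref{eq:l1}, the law of a piece sampled from it in proportion to mass converges in total variation. The distances between finitely many such samples therefore converge in law to those in $B$.

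\smallskip\noindent\emph{Step 3: back to $G_n$.} The hubs have vanishing mass, and the limiting component masses are positive and distinct. Hence, whp, $\sC_{(l)}$ corresponds to the $l$-th heaviest component of $B^n$, and $U_{l,a}$ is not a hub. On the event in Assumption~\ref{ass:univ}(ii), if $u,v$ are not hubs, then $h_K(u,v)$ is half the distance in $B^n$ between their pieces. The lemma now follows from Step~2.
\end{proof}

\subsection{Comparing hub counts with distances}
Let $V_1,V_2,\dots$ be i.i.d.\ with law $\bld q$. The first lemma rules out long paths. It uses only that $q_i/\eps_n\to c_i^2$ and $s_K\to\infty$.

\begin{lemma}\label{lem:distinct}
For every $A>0$ there is a constant $C$ such that, for all large $n$ and all $k\ge0$,
\[
\e^{A\eps_nk}\,\PR(V_1,\dots,V_k\text{ are distinct})\le C\e^{-\eps_nk}.
\]
\end{lemma}

\begin{proof}
Choose $L$ with $s_L>2(A+1)$, and let $H=\#\{t\le k:V_t\le L\}$. If the $V_t$ are distinct, then $H\le L$. For large $n$,
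\[
\PR(H\le L)\le2^L\,\E[2^{-H}]=2^L\Big(1-\frac12\sum_{i\le L}q_i\Big)^k\le2^L\e^{-(A+1)\eps_nk}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:distance}
Fix $l\ge1$ and $\delta>0$, and write $U=U_{l,1}$ and $U'=U_{l,2}$. Then
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\PR\bigg(\Big|\eps_n\dist(U,U')-\frac{h_K(U,U')}{s_K}\Big|>2\delta\ \text{ or }\ \eps_n\dist(U,[K])>\delta\bigg)=0 .
\]
\end{lemma}

\begin{proof}
Call a sequence $(v_1,\dots,v_k)$ \emph{regular} if
\[
\Big|\eps_nk-\frac{\#\{t:v_t\le K\}}{s_K}\Big|\le\delta\qquad\text{and}\qquad v_t\le K\ \text{ for some }t\le\min\{k,\delta/\eps_n\}.
\]
Call a pair $(u,v)$ \emph{bad} if $u=v$, or if the interior of some path from $u$ to $v$ is not regular. Suppose that $u$ and $v$ are connected and the pair is not bad. Then $\eps_n\dist(u,[K])\le\delta$, and minimizing over paths gives
\[
\big|\eps_n(\dist(u,v)-1)-h_K(u,v)/s_K\big|\le\delta .
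\]
It therefore suffices to show that $(U,U')$ is unlikely to be bad.

Let $W$ be the sum of $m_um_v$ over the bad pairs. By Assumption~\ref{ass:univ}(iii),
\[
\E[W;\Omega_n]\le\sum_vm_v^2+A\eps_n\sum_{k\ge0}\psi_n(k)=o(1)+A\int_0^\infty\psi_n(\lfloor t/\eps_n\rfloor)\,\mathrm dt,
\]
where $\psi_n(k)$ is $\e^{A\eps_nk}$ times the probability that $(V_1,\dots,V_k)$ has distinct entries and is not regular. For fixed $t$, the number of hubs among the first $\lfloor t/\eps_n\rfloor$ entries converges in law to a Poisson variable with mean $s_Kt$. Chebyshev's inequality for this limit, and the domination provided by Lemma~\ref{lem:distinct}, give
\[
\limsup_{n\to\infty}\E[W;\Omega_n]\le A\int_0^\infty\min\Big\{C\e^{-t},\ \e^{At}\Big(\frac t{\delta^2s_K}+\e^{-s_K\min\{t,\delta\}}\Big)\Big\}\,\mathrm dt .
\]
The constant $C$ does not depend on $K$, so the right side tends to zero as $K\to\infty$. Finally, for any $b>0$,
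\[
\PR\big((U,U')\text{ is bad}\big)\le\PR(\Omega_n^c)+\PR\big(\sC_{(l)}\text{ has mass at most }b\big)+b^{-2}\,\E[W;\Omega_n].
\]
Let $n\to\infty$, then $K\to\infty$, then $b\downarrow0$, and use that $Y_l^0>0$ almost surely.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:univ}}
We first apply Theorem~\ref{thm:tight} to $\eps_n\sC_{(l)}$ for a fixed $l$. Since $h_K\le K$, Lemma~\ref{lem:distance} shows that $\eps_n\dist(U,U')$ is tight. Next, consider the closed balls of radius $\delta$ around the hubs in $\eps_n\sC_{(l)}$. Those of measure at most $b$ cover a set of measure at most $Kb$. If $U$ lies in one of the others, then the open ball of radius $3\delta$ around $U$ has measure greater than $b$. So the probability that this last ball has measure at most $b$ is at most
\[
\PR\big(\eps_n\dist(U,[K])>\delta\big)+Kb .
\]
This vanishes when we let $n\to\infty$, then $b\downarrow0$, then $K\to\infty$. Each coordinate is therefore tight, and so $(\eps_n\sC_{(l)})_{l\ge1}$ is tight in $\sS_*^\N$.

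Now let $\Phi_1,\dots,\Phi_L$ be polynomials with bounded Lipschitz test functions $\phi_1,\dots,\phi_L$. By Lemma~\ref{lem:distance},
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\bigg|\E\Big[\prod_{l\le L}\Phi_l(\eps_n\sC_{(l)})\Big]-\E\Big[\prod_{l\le L}\phi_l\Big(\big(h_K(U_{l,a},U_{l,b})/s_K\big)_{a,b}\Big)\Big]\bigg|=0 .
\]
By Lemma~\ref{lem:fixedK}, the second expectation converges as $n\to\infty$ to a number $\beta_K$ determined by $\bld c$ and the law of $\bld Y^K$. Thus every subsequential limit $(M_l)_{l\ge1}$ satisfies $\E[\prod_{l\le L}\Phi_l(M_l)]=\lim_{K\to\infty}\beta_K$. By Section~\ref{sec:GW}, this determines its law.\qed

\subsection{Identifying the limit}
Write $\bld c^{>K}=(c_{K+j})_{j\ge1}$.

\begin{proposition}\label{prop:identify}
In Theorem~\ref{thm:univ}, suppose that $\bld c\in\ell^3_\downarrow\setminus\ell^2_\downarrow$ and that, for some $\kappa\in\R$ and all large $K$,
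\begin{equation}\label{eq:YK}
\bld Y^K\overset d=\bld\xi(\bld c^{>K},\kappa-s_K).
\end{equation}
Then the limit has the law of $(M_l^{\bld c}(\kappa))_{l\ge1}$.
\end{proposition}

\begin{proof}
Take $\bld x$ satisfying \eqref{eq:AL}, and let $t_n=\kappa+1/\sigma_2(\bld x)$. By Theorems~\ref{thm:rankone}(b) and~\ref{thm:univ}, it is enough to check Assumption~\ref{ass:univ} and \eqref{eq:YK} for $\cG(\bld x,t_n)$, with $m_v=x_v$ and $\eps_n=\sigma_2(\bld x)$.

\emph{Masses.} The case $K=0$ is Theorem~\ref{thm:rankone}(a). Let $K$ be so large that $s_K>\kappa$. Deleting the hubs leaves $\cG(\bld x',t_n)$, where $\bld x'=(x_v)_{v>K}$ satisfies \eqref{eq:AL} with limit $\bld c^{>K}$. Also,
\[
\kappa_n:=t_n-\frac1{\sigma_2(\bld x')}=\kappa-\frac{\sum_{i\le K}x_i^2}{\sigma_2(\bld x)\sigma_2(\bld x')}\to\kappa-s_K<0 .
\]
Put $a_n=(\kappa_n/(\kappa-s_K))^{1/2}\to1$. Then $\cG(\bld x',t_n)$ has the same edge probabilities as $\cG(a_n\bld x',t_n/a_n^2)$, and $t_n/a_n^2=\kappa-s_K+1/\sigma_2(a_n\bld x')$. So Theorem~\ref{thm:rankone}(a) gives \eqref{eq:YK}.

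\emph{Attachment.} Realize the graph by placing a Poisson$(t_nx_ux_v)$ number of edges between each pair $u\ne v$, which does not affect adjacency. Let $N_i$ be the number of edges from hub $i$ to non-hubs. It is Poisson with mean $t_nx_i\sigma_1(\bld x')$, and these edges land in the pieces independently with law $\bld\pi^n=\bld y^n/\sigma_1(\bld x')$. We have $t_nx_i\to c_i$ and, by Cauchy--Schwarz, $\sigma_1(\bld x')\ge\sigma_2(\bld x')^2/\sigma_3(\bld x')\to\infty$. Hence $N_i/\sigma_1(\bld x')\pto c_i$, which gives both required limits. Two hubs $i,i'$ are adjacent with probability at most $t_nx_ix_{i'}\to0$.

\emph{Paths.} Take $q_v=x_v^2/\sigma_2(\bld x)$, and let $\Omega_n$ be the whole probability space. The sum in Assumption~\ref{ass:univ}(iii) is at most
\[
\sum_{u,v}x_u^2x_v^2\,t_n^{k+1}x_{v_1}^2\cdots x_{v_k}^2=\eps_n(1+\kappa\eps_n)^{k+1}q_{v_1}\cdots q_{v_k}.\qedhere
\]
\end{proof}

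\section{Metric limit of the critical percolation clusters}\label{sec:CM}

Let $G_n=\CM_n(\bld d,p_n)$, let $\bld c$ and $\kappa$ be as in Theorem~\ref{thm:main}, and set
\[
m_v=n^{-\rho},\qquad\eps_n=\frac\mu\nu\,n^{-\eta},\qquad q_v=\frac{d_v(d_v-1)}{\nu_n\ell_n}.
\]
Then $\sum_vm_v^2=n^{-\eta}$, so \eqref{eq:setting} holds, and $q_i/\eps_n\to\theta_i^2/\mu^2=c_i^2$. We check the three parts of Assumption~\ref{ass:univ}.

\subsection{Masses of the pieces}\label{sec:masses}
The case $K=0$ is Theorem~\ref{thm:sizes}. For $K\ge1$, split each hub $i$ into $d_i$ vertices of degree one, keeping the matching and the states of the edges. The result is a percolated configuration model on $\hat n=n+O(n^\alpha)$ vertices. Its degrees satisfy Assumption~\ref{ass:deg} with the same $D$, and with $(\theta_{K+j})_{j\ge1}$ in place of $\bld\theta$. The total degree is unchanged, so $\nu_n$ becomes
\[
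\hat\nu_n=\nu_n-\frac1{\ell_n}\sum_{i\le K}d_i(d_i-1)=\nu_n-(\mu s_K+o(1))n^{-\eta}.
\]
Therefore
\[
p_n=\frac1{\hat\nu_n}+\Big(\lambda-\frac{\mu s_K}{\nu^2}+o(1)\Big)\hat n^{-\eta}.
\]
By Theorem~\ref{thm:sizes}, the rescaled component sizes of the split graph converge to $\bld\xi(\bld c^{>K},\kappa-s_K)$.\footnote{Having $\hat n$ vertices instead of $n$ is only a change of index. Formally, restrict to a subsequence along which $\hat n$ increases strictly. Fill in the missing sizes with the original degree sequences, with each of the first $K$ degrees replaced by $1$ or $2$ according to its parity.}

We obtain $G_n-[K]$ by deleting the $O(n^\alpha)$ new vertices. They have degree at most one, so no component is disconnected, and the ranked sizes change by $O(n^\alpha)=o(n^\rho)$ in $\ell^1$. This proves Assumption~\ref{ass:univ}(i) and \eqref{eq:YK}.

\subsection{Path counting}\label{sec:paths}
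Let $\Omega_n$ be the event that every component of $G_n$ has at most $n^{2\alpha}$ vertices. Since $\rho<2\alpha$, Theorem~\ref{thm:sizes} gives $\PR(\Omega_n)\to1$. Both $p_n\nu_n-1$ and $n^{2\alpha}/\ell_n$ are $O(\eps_n)$. So there is a constant $A\ge2$ such that, for large $n$, any $r\le n^{2\alpha}$ given disjoint pairs of half-edges all form open edges with probability
\begin{equation}\label{eq:pairs}
\prod_{t=1}^r\frac{p_n}{\ell_n-2t+1}\le\frac{\e^{A\eps_nr}}{(\nu_n\ell_n)^r}.
\end{equation}
The half-edges along a path $(u,v_1,\dots,v_k,v)$ can be chosen in $d_ud_v\prod_td_{v_t}(d_{v_t}-1)$ ways. On $\Omega_n$ there is no such path with $k+1>n^{2\alpha}$. Hence, for all $k\ge0$,
\begin{equation}\label{eq:path}
\PR\big(\Omega_n,\ (u,v_1,\dots,v_k,v)\text{ is a path in }G_n\big)\le\frac{d_ud_v}{\nu_n\ell_n}\,\e^{A\eps_n(k+1)}q_{v_1}\cdots q_{v_k}.
\end{equation}
Multiply by $n^{-2\rho}$ and sum over $u,v$. Since $n^{-2\rho}\ell_n/\nu_n=(1+o(1))\eps_n$, this proves Assumption~\ref{ass:univ}(iii).

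We record two further consequences. First, let $\sC(u)$ be the component of $u$ in $G_n$. Summing \eqref{eq:path} over all paths from $u$ and using Lemma~\ref{lem:distinct} gives, uniformly in $u$,
\begin{equation}\label{eq:cluster}
\E\big[|\sC(u)|;\Omega_n\big]\le1+O(d_un^\eta).
\end{equation}
Second, let $g$ be the number of closed edges with both ends in the same component of $G_n$. Each such edge completes an open path $(v_1,\dots,v_k)$, $k\ge1$, to a cycle. The $k$ pairs of half-edges on this cycle can be chosen in at most $\prod_td_{v_t}(d_{v_t}-1)$ ways, and $k-1$ of them must be open. By \eqref{eq:pairs} and Lemma~\ref{lem:distinct},
\begin{equation}\label{eq:cycles}
\E[g;\Omega_n]\le\frac1{p_n}\sum_{k\ge1}\e^{A\eps_nk}\,\PR(V_1,\dots,V_k\text{ are distinct})=O(n^\eta).
\end{equation}

\subsection{Attaching the hubs: Completing the proof of Theorem~\ref{thm:main}}
Fix $K$. Call a half-edge at a non-hub \emph{free} if it does not belong to an edge of $G_n-[K]$. Let $f_j$ be the number of free half-edges in $\cP_j$, and $\bld f=(f_j)_{j\ge1}$. The hubs attach to free half-edges, so we must compare $f_j$ with $|\cP_j|$.

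\begin{lemma}\label{lem:free}
As $n\to\infty$, $\|n^{-\rho}\bld f-(\nu-1)\bld y^n\|_2\pto0$.
\end{lemma}

\begin{proof}
Condition on $\CM_n(\bld d)$, and let $\Gamma$ be the multigraph that it induces on the non-hubs. Grow the piece of a vertex $v>K$ from the set $\{v\}$ as follows. While some untested edge of $\Gamma$ has exactly one end in the current set, test one such edge, and add its other end to the set if it is open. The outcomes of the tests form an initial segment of an i.i.d.\ Bernoulli$(p_n)$ sequence. By Hoeffding's inequality and a union bound, the following holds with probability at least $1-2n\ell_n\e^{-2(\log n)^2}=1-o(1)$: for every $v$ and every $t\le\ell_n$, the number of successes in the first $t$ tests is within $\sqrt t\log n$ of $p_nt$.

Let $T_j$ be the number of tests made when starting from the smallest vertex of $\cP_j$. Of these, $|\cP_j|-1$ succeed. So, on the event above, the number $b_j$ of failures satisfies
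\[
b_j=(p_n^{-1}-1)(|\cP_j|-1)+O\big(\sqrt{T_j}\log n\big),
\]
uniformly over the pieces. There are at most $n$ pieces, and $\sum_jT_j\le\ell_n$ because $T_j$ is at most the total degree of $\cP_j$. Also $p_n^{-1}\to\nu$, and $\|\bld y^n\|_2=\OP(1)$ by Section~\ref{sec:masses}. Hence
\begin{equation}\label{eq:b}
\|\bld b-(\nu-1)n^\rho\bld y^n\|_2=\OP(\sqrt n\log n)+\oP(n^\rho)=\oP(n^\rho).
\end{equation}

An edge of $\Gamma$ with exactly one end in $\cP_j$ is closed, and is counted once by each of $b_j$ and $f_j$. A closed edge with both ends in $\cP_j$ is counted at most once by $b_j$ and twice by $f_j$. The remaining free half-edges are matched to hubs. By \eqref{eq:cycles},
\[
\|\bld f-\bld b\|_1\le2g+\sum_{i\le K}d_i=\OP(n^\eta+n^\alpha)=\oP(n^\rho).
\]
Together with \eqref{eq:b}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only Assumption~\ref{ass:univ}(ii) remains to be checked. Let $N_i$ be the number of open edges from hub $i$ to non-hubs, let $F=\sum_jf_j$, and put $\bld\pi^n=\bld f/F$ (arbitrary if $F=0$). The expected number of edges of $\CM_n(\bld d)$ with both ends in $[K]$ is $O(n^{2\alpha-1})$, so whp there are none. The law of large numbers for the open edges then gives
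\[
N_i=\Big(\frac{\theta_i}\nu+\oP(1)\Big)n^\alpha,\qquad F=(1-p_n)\ell_n+\oP(n)=\Big(\frac{\mu(\nu-1)}\nu+\oP(1)\Big)n .
\]
Thus $N_i/F=(c_i/(\nu-1)+\oP(1))n^{-\rho}$, and Lemma~\ref{lem:free} gives $\|N_i\bld\pi^n-c_i\bld y^n\|_2\pto0$.

The open edges form a partial matching of the half-edges, whose law is invariant under all permutations of the half-edges. Condition on all its pairs except those joining a hub to a non-hub, and on the set of hub half-edges used by these remaining pairs. This determines $\bld y^n$, $\bld\pi^n$ and $N_1,\dots,N_K$. By the invariance, the partners of those hub half-edges form a uniform sample without replacement from the $F$ free half-edges. This sample can be coupled to agree with a sample with replacement, except with probability at most $(\sum_iN_i)^2/F=\OP(n^{2\alpha-1})$. Let $X_{i,a}$ be the index of the piece hit by the $a$-th draw for hub $i$ in the sample with replacement. These indices have the required properties.

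Theorem~\ref{thm:univ} and Proposition~\ref{prop:identify} now give $(\eps_n\sC_{(i)})_{i\ge1}\dto(M_i^{\bld c}(\kappa))_{i\ge1}$, which is \eqref{eq:main}.
\end{proof}

\subsection{Conditioning on simplicity: Proof of Theorem~\ref{thm:simple}}
A \emph{defect} is either a pair of half-edges at one vertex, or a set of two disjoint pairs of half-edges that both join the same two distinct vertices. Call a defect \emph{small} if its vertices have degree at most $\log n$. Let $Z$ be the number of defects present in $\CM_n(\bld d)$, and $Z'$ the number of small ones. The graph is simple exactly when $Z=0$.

Since $\ell_n\to\infty$ and $\sum_vd_v^2=O(\ell_n)$, we have $\liminf_n\PR(Z=0)>0$ by \cite[Theorem~1.1]{J09b}. The expected number of defects present at a vertex $v$ is $O(d_v^2/n)$. Hence $\Lambda:=\limsup_n\E[Z]$ is finite, and
\begin{equation}\label{eq:small}
\E[Z-Z']=O\Big(\frac1n\sum_vd_v^2\,\ind{d_v>\log n}\Big)\to0 ,
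\end{equation}
because Assumption~\ref{ass:deg}(ii) makes the squared degree of a uniform vertex uniformly integrable. Moreover, for each fixed $r$,
\begin{equation}\label{eq:moments}
\limsup_{n\to\infty}\E\binom{Z'}r\le\frac{\Lambda^r}{r!}.
\end{equation}
Indeed, sets of $r$ vertex-disjoint defects contribute at most $(1+o(1))(\E Z)^r/r!$. Any other set of $r$ small defects that can occur together forms a multigraph with at most $2r$ edges and with more edges than vertices. Such sets contribute $O((\log n)^{4r}/n)$ in total.

Fix $L$ and a bounded continuous function $\Psi$ on $\sS_*^L$. Put
\[
\Psi_n=\Psi\big((n^{-\eta}\sC_{(i)})_{i\le L}\big)-\E\Big[\Psi\Big(\big(\tfrac\nu\mu M_i^{\bld c}(\kappa)\big)_{i\le L}\Big)\Big].
\]
We must show that $\E[\Psi_n\mid Z=0]\to0$.

Fix $r\ge0$, and for each $n$ let $S_n$ be any set of $r$ small defects that can occur together. Given that they occur, the other edges form a configuration model. Its degree sequence is obtained from $\bld d$ by removing at most $4r$ half-edges, all at vertices of degree at most $\log n$. This preserves Assumption~\ref{ass:deg}, and changes $\nu_n$ by $O(n^{-1}\log n)=o(n^{-\eta})$. So Theorem~\ref{thm:main} applies to its percolated graph $G_n'$, with the same limit.

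By \eqref{eq:cluster} applied to $G'_n$, the components of $G_n'$ that meet the vertices of $S_n$ have total size $\OP(n^\eta\log n)=\oP(n^\rho)$. Restoring the open edges of $S_n$ therefore leaves the $L$ largest components unchanged whp. Thus $\E[\Psi_n\mid S_n\text{ occurs}]\to0$. The convergence is uniform in $S_n$, since the sequence was arbitrary. Summing over the possible sets and using \eqref{eq:moments}, we obtain
\[
\E\Big[\Psi_n\binom{Z'}r\Big]\to0\qquad\text{for each }r\ge0 .
\]
The Bonferroni inequality
\[
\Big|\ind{Z'=0}-\sum_{r<R}(-1)^r\binom{Z'}r\Big|\le\binom{Z'}R
\]
now gives $\limsup_n|\E[\Psi_n;Z'=0]|\le2\|\Psi\|_\infty\Lambda^R/R!$ for every $R\ge1$. Letting $R\to\infty$ and using \eqref{eq:small}, we get $\E[\Psi_n;Z=0]\to0$. Dividing by $\PR(Z=0)$ completes the proof.\qed

\end{document}
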